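\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ms}{\mathscr}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}

\begin{document}

\title[A direct proof of real Stein interpolation]
{A direct proof of Stein interpolation for the real method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
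We give a short proof of the theorem of Lindemulder and Lorist on the real
interpolation of analytic operator families. It starts from the definition
of the $K$-functional and rests on one application of Cauchy's formula. All
exponents are covered, and the constant obtained is absolute. As an
application we recover the complex formulation of the real method.
\end{abstract}

\maketitle

\section{Introduction}
Stein's interpolation theorem \cite{St56} extends the Riesz--Thorin theorem
to operators $T(z)$ that depend analytically on a point of the strip
\[
  \mathbb{S}:=\{z\in\C: 0<\operatorname{Re} z<1\}.
\]
Abstract versions are available for the complex method \cite{CJ84,Vo92} and
for the $\gamma$-method \cite{SW06}. In \cite{LL22} Lindemulder and Lorist
found a version for the real method, in which the boundary values of $T$ are
required to be Fourier multipliers. The purpose of this note is to give a
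simpler proof of their theorem, in the following form.

\begin{theorem}\label{theorem:stein}
Fix $\theta\in(0,1)$ and $p_0,p_1,q_0,q_1\in[1,\infty]$, and put
\begin{equation}\label{eq:exponents}
  \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad
  \frac1q=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}.
\end{equation}
Consider Banach couples $(X_0,X_1)$ and $(Y_0,Y_1)$, a dense subspace
$\breve X$ of $X_0\cap X_1$ and linear maps
$T(z)\colon\breve X\to Y_0+Y_1$, $z\in\overline{\mathbb S}$. Write
$T_j(\xi):=T(j+i\xi)$ and assume the following.
\begin{enumerate}[(i)]
\item\label{it:analytic} For each $x\in\breve X$ the function
$T(\cdot)x\colon\overline{\mathbb S}\to Y_0+Y_1$ is bounded and continuous,
and it is analytic on $\mathbb S$.
\item\label{it:multiplier} For $j=0,1$ we have
$T_j(\cdot)x\in L^\infty(\R;Y_j)$ whenever $x\in\breve X$, and there is an
$M_j>0$ with
\begin{equation}\label{eq:multiplier}
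  \nrm{(T_j\widehat g\,)^\vee}_{L^{q_j}(\R;Y_j)}
  \le M_j\nrm{g}_{L^{p_j}(\R;X_j)},
  \qquad g\in C_c^\infty(\R)\otimes\breve X.
\end{equation}
\end{enumerate}
Then
\begin{equation}\label{eq:main}
  \nrm{T(\theta)x}_{(Y_0,Y_1)_{\theta,q}}
  \le\frac1\pi\,M_0^{1-\theta}M_1^\theta\,\nrm{x}_{(X_0,X_1)_{\theta,p}},
  \qquad x\in\breve X.
\end{equation}
If $p<\infty$, then $T(\theta)$ extends to $(X_0,X_1)_{\theta,p}$ with the
same bound.
\end{theorem}

This is \cite[Theorem 1.2]{LL22}, together with the case $p=\infty$ from
\cite[Theorem 4.1]{LL22}. There the constant is implicit and depends on
$\theta$. The constant $1/\pi$ is within a factor $2$ of the best possible,
as $T(z)=I$ shows. The boundedness in \ref{it:analytic} is not written in the
statements in \cite{LL22}, but enters the proof through the three lines
lemma. It may be replaced by Stein's admissible growth condition, and with no
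growth condition at all the theorem is false, see Remark~\ref{remark:growth}.

The proof in \cite{LL22} first passes from the $K$-functional to the
Lions--Peetre mean method with two exponents, by a classical equivalence
theorem. It then regularizes representations $x=\int_\R f(t)\dd t$, which
calls for tail estimates and correction terms to preserve the integral. Next,
a contour shift and the $L^1$-convergence of vector-valued Hardy functions to
their boundary values give a complex formulation of the mean method. Finally,
that formulation is applied to both couples. The periodic analogue in
\cite{LL24} is also derived from a complex formulation.

We work with the $K$-functional throughout. Call a pair of strongly
measurable functions $g_j\colon\R\to X_j$ a \emph{splitting} of $x$ if
\[
  x=\ee^{-\theta t}g_0(t)+\ee^{(1-\theta)t}g_1(t),\qquad t\in\R.
\]
Our main observation is that the boundary multipliers send a sufficiently
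regular splitting of $x$ to a splitting of $T(\theta)x$:
\begin{equation}\label{eq:key}
  T(\theta)x=\frac1{2\pi}\sum_{j=0,1}
  \ee^{(j-\theta)t}\,(T_j\widehat g_j)^\vee(t),\qquad t\in\R.
\end{equation}
This identity is Cauchy's formula, with one term for each boundary line. It
remains to compare splittings with the interpolation norm, which takes one
elementary lemma. Being a splitting is a pointwise condition, so
regularization needs no correction terms, and unequal exponents are handled
by Fubini's theorem. Thus the mean method, its equivalence with the
$K$-method, Hardy spaces and the complex formulation all drop out of the
proof.

Several ingredients are classical. Splittings occur in the second definition
of the spaces of means by Lions and Peetre \cite{LP64}, known as the method
of constants. That two exponents can be reduced to one is due to Peetre
\cite{Pe63}, see also \cite{Ho70} and \cite[Theorem 3.12.1]{BL76}.
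Lemma~\ref{lemma:splitting} is a version of this result. We prove it in full,
by a change of variables related to the one behind the power theorem
\cite[Theorem 3.11.6]{BL76}. The Laplace transform \eqref{eq:laplace} is, up
to a reflection, the one used in \cite[Theorem 3.2]{LL22}, and has its origin
in \cite{LP64}. What we add is the route through \eqref{eq:key}.

\bigskip

Section~\ref{section:real} contains the lemma on splittings and
Section~\ref{section:stein} the proof of Theorem~\ref{theorem:stein}. In
Section~\ref{section:application}, which is not needed for that proof, we
recover the other main result of \cite{LL22}.

\subsection*{Notation}
Banach spaces are complex, tensor products are algebraic, $\ms S(\R)$ is the
Schwartz class and $\abs{E}$ is the Lebesgue measure of $E$. As in
\cite{LL22}, we put
\[
  \widehat g(\xi):=\int_\R \ee^{-it\xi}g(t)\dd t,\qquad
  g^\vee(t):=\int_\R \ee^{it\xi}g(\xi)\dd\xi,
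\]
so that $(\widehat g\,)^\vee=2\pi g$ for Schwartz functions.

\section{The real interpolation method}\label{section:real}
Let $(X_0,X_1)$ be a Banach couple and $\theta\in(0,1)$. For $x\in X_0+X_1$
we write the $K$-functional in a logarithmic variable:
\[
  \kappa(t):=\ee^{\theta t}K(\ee^{-t},x)
  =\inf_{x=x_0+x_1}\sum_{j=0,1}\ee^{(\theta-j)t}\nrm{x_j}_{X_j},
  \qquad t\in\R.
\]
This function is continuous, since $K(\cdot,x)$ is concave. By definition,
the norm of $x$ in $(X_0,X_1)_{\theta,p}$ is
$\nrm{x}_{\theta,p}:=\nrm{\kappa}_{L^p(\R)}$.

\begin{lemma}\label{lemma:splitting}
Let $p_0,p_1\in[1,\infty]$ and define $p$ by \eqref{eq:exponents}.
\begin{enumerate}[(i)]
\item\label{it:any} Every splitting $(g_0,g_1)$ of $x\in X_0+X_1$ satisfies
\[
  \nrm{x}_{\theta,p}\le
  \nrm{g_0}_{L^{p_0}(\R;X_0)}+\nrm{g_1}_{L^{p_1}(\R;X_1)}.
\]
\item\label{it:smooth} Let $x$ belong to a dense subspace $\breve X$ of
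$X_0\cap X_1$, let $\nrm{x}_{\theta,p}<1$ and let $\varepsilon>0$. There is a
$u\in C^\infty(\R)\otimes\breve X$, equal to $0$ near $-\infty$ and to $x$
near $+\infty$, such that the splitting
\[
  g_0(t):=\ee^{\theta t}(x-u(t)),\qquad g_1(t):=\ee^{(\theta-1)t}u(t)
\]
satisfies $\nrm{g_j}_{L^{p_j}(\R;X_j)}\le\ee^{3\varepsilon}$ for $j=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $p<\infty$. With $\delta:=\frac1{p_1}-\frac1{p_0}$ we have
$\frac1{p_j}=\frac1p+(j-\theta)\delta$. Hence, for $t\in\R$ and $r>0$,
\[
  \Phi(t,r):=\inf_{x=x_0+x_1}\sum_{j=0,1}
  r^{-1/p_j}\ee^{(\theta-j)t}\nrm{x_j}_{X_j}
  =r^{-1/p}\kappa(t+\delta\log r).
\]
Put $w(t):=\abs{\{r>0:\Phi(t,r)\ge1\}}\in[0,\infty]$. As $\Phi$ is
nonincreasing in $r$, we have $\Phi(t,r)\ge1$ for $r<w(t)$ and $\Phi(t,r)<1$
for $r>w(t)$. By Fubini's theorem and translation invariance,
\[
  \int_\R w(t)\dd t
  =\int_0^\infty\abs{\{t:\kappa(t+\delta\log r)^p\ge r\}}\dd r
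  =\nrm{x}_{\theta,p}^p.
\]

For \ref{it:any} it suffices, by homogeneity, to show that the right-hand
side is at least $1$ if $1<\int_\R w\le\infty$. In that case there is a
measurable $\rho\ge0$ with $\int_\R\rho=1$ and $\rho<w$ on $\{\rho>0\}$:
normalize $\min\{w,n\}\ind_{[-n,n]}$ for large $n$. Testing
$\Phi(t,\rho(t))\ge1$ with $x_j=\ee^{(j-\theta)t}g_j(t)$ and using H\"older's
inequality, we get
\[
  1=\int_\R\rho(t)\dd t
  \le\sum_{j=0,1}\int_{\{\rho>0\}}\rho(t)^{1-1/p_j}\nrm{g_j(t)}_{X_j}\dd t
  \le\sum_{j=0,1}\nrm{g_j}_{L^{p_j}(\R;X_j)}.
\]

In \ref{it:smooth} we have $\int_\R w<1$. In each interval
$I_k:=[k\varepsilon,(k+1)\varepsilon)$, $k\in\Z$, pick a point $t_k$ at which
$w$ does not exceed its mean over $I_k$. Then choose $r_k>w(t_k)$ with
$\sum_k\varepsilon r_k\le1$. Since $\Phi(t_k,r_k)<1$, we can write
\begin{equation}\label{eq:pieces}
  x=x_{0,k}+x_{1,k},\qquad
  \ee^{(\theta-j)t_k}\nrm{x_{j,k}}_{X_j}<r_k^{1/p_j},\quad j=0,1.
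\end{equation}
Both summands lie in $X_0\cap X_1$, because $x$ does. The inequalities are
strict, so by density we may take $x_{1,k}$, and with it
$x_{0,k}=x-x_{1,k}$, in $\breve X$. Put
\[
  N_j(v):=\nrm{t\mapsto\ee^{(\theta-j)t}v(t)}_{L^{p_j}(\R;X_j)}.
\]
The step functions $v_j:=\sum_k\ind_{I_k}x_{j,k}$ satisfy $v_0+v_1=x$ and
$N_j(v_j)\le\ee^\varepsilon$.

Redefine $(v_0,v_1)$ to be $(x,0)$ on $(-\infty,-n)$ and $(0,x)$ on
$(n,\infty)$. Both $N_0(\ind_{(-\infty,-n)}x)$ and $N_1(\ind_{(n,\infty)}x)$
tend to $0$, so $N_j(v_j)\le\ee^{2\varepsilon}$ for large $n$. The functions
$v_j$ now take finitely many values, all in $\breve X$. By Minkowski's
inequality,
\begin{equation}\label{eq:convolution}
  N_j(\varphi*v)\le N_j(v)\int_\R\ee^{\abs{s}}\abs{\varphi(s)}\dd s,
  \qquad\varphi\in C_c^\infty(\R).
\end{equation}
Take $\varphi\ge0$ with integral $1$ and support in
$[-\varepsilon,\varepsilon]$. Then $u:=\varphi*v_1$ has the required
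properties, since $x-u=\varphi*v_0$.

If $p=\infty$, then $p_0=p_1=\infty$, and \ref{it:any} follows from
$\kappa(t)\le\nrm{g_0(t)}_{X_0}+\nrm{g_1(t)}_{X_1}$. In \ref{it:smooth} we
then have $\kappa<1$, which gives \eqref{eq:pieces} with $t_k=k\varepsilon$
and $r_k=1$. The rest of the construction is unchanged.
\end{proof}

\section{Stein interpolation}\label{section:stein}
We use Cauchy's formula in the following form. Let $F$ be a bounded
continuous function from $\overline{\mathbb S}$ to a Banach space, analytic
on $\mathbb S$ and integrable on both boundary lines. Then, for $t\in\R$,
\begin{equation}\label{eq:cauchy}
  F(\theta)=\frac1{2\pi}\sum_{j=0,1}(-1)^{j+1}\ee^{(j-\theta)t}
  \int_\R\ee^{it\xi}\,\frac{F(j+i\xi)}{j+i\xi-\theta}\dd\xi.
\end{equation}
Indeed, integrate $\ee^{(z-\theta)t}F(z)/(z-\theta)$ around the rectangle
with vertices $\pm iR$ and $1\pm iR$. The horizontal sides contribute
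$O(1/R)$ as $R\to\infty$.

\begin{proof}[Proof of Theorem~\ref{theorem:stein}]
First note that \eqref{eq:multiplier} persists for
$g\in\ms S(\R)\otimes\breve X$. To see this, approximate the finitely many
scalar coefficients of $g$ in $\ms S(\R)$ by functions in $C_c^\infty(\R)$.
The resulting $g^{(n)}$ converge to $g$ in $L^{p_j}(\R;X_j)$, and
$T_j\widehat{g^{(n)}}\to T_j\widehat g$ in $L^1(\R;Y_j)$. So the inverse
transforms converge uniformly, and Fatou's lemma applies.

Let $x\in\breve X$ with $\nrm{x}_{\theta,p}<1$, let $\varepsilon>0$ and take
$u,g_0,g_1$ from Lemma~\ref{lemma:splitting}\ref{it:smooth}. The behaviour of
$u$ near $\pm\infty$ shows that $g_j\in\ms S(\R)\otimes\breve X$ and
$u'\in C_c^\infty(\R)\otimes\breve X$. Define
\begin{equation}\label{eq:laplace}
  f(z):=\int_\R\ee^{(\theta-z)t}u'(t)\dd t,\qquad z\in\overline{\mathbb S}.
\end{equation}
Then $f(\theta)=x$. Integrating by parts, with the primitive $u-x$ if $j=0$
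and the primitive $u$ if $j=1$, we find
\[
  \frac{f(j+i\xi)}{j+i\xi-\theta}=(-1)^{j+1}\,\widehat g_j(\xi),
  \qquad\xi\in\R.
\]
Moreover, $f$ is a finite combination of vectors in $\breve X$ whose
coefficients are entire, bounded on $\overline{\mathbb S}$ and rapidly
decreasing on the boundary lines. By assumption \ref{it:analytic} we may
therefore apply \eqref{eq:cauchy} to $F(z):=T(z)f(z)$. This gives
\eqref{eq:key}, that is, the functions
$h_j:=\frac1{2\pi}(T_j\widehat g_j)^\vee$ form a splitting of $T(\theta)x$
in the couple $(Y_0,Y_1)$.

For any $s\in\R$ the functions $\ee^{(j-\theta)s}h_j(\cdot+s)$ form another
splitting of $T(\theta)x$. Choosing $\ee^s=M_0/M_1$, we obtain from
Lemma~\ref{lemma:splitting}\ref{it:any} and \eqref{eq:multiplier} that
\[
  \nrm{T(\theta)x}_{(Y_0,Y_1)_{\theta,q}}
  \le\sum_{j=0,1}\Bigl(\frac{M_0}{M_1}\Bigr)^{j-\theta}
     \frac{M_j}{2\pi}\,\nrm{g_j}_{L^{p_j}(\R;X_j)}
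  \le\frac{\ee^{3\varepsilon}}{\pi}\,M_0^{1-\theta}M_1^\theta.
\]
Letting $\varepsilon\to0$ and using homogeneity proves \eqref{eq:main}. The
last assertion follows because $(Y_0,Y_1)_{\theta,q}$ is complete and, for
$p<\infty$, the continuous embedding of $X_0\cap X_1$ into
$(X_0,X_1)_{\theta,p}$ has dense range \cite[Theorem 3.4.2]{BL76}.
\end{proof}

\begin{remark}\label{remark:growth}~
\begin{enumerate}[(i)]
\item Instead of boundedness in Theorem~\ref{theorem:stein}\ref{it:analytic},
it suffices to assume
\[
  \nrm{T(z)x}_{Y_0+Y_1}\le\exp\bigl(C\ee^{a\abs{\operatorname{Im}z}}\bigr),
  \qquad z\in\overline{\mathbb S},
\]
with $C>0$ and $a<\pi$ depending on $x$. Indeed, $T(\cdot)x$ is bounded on
the boundary lines by assumption \ref{it:multiplier} and continuity, hence on
$\overline{\mathbb S}$ by the Phragm\'en--Lindel\"of principle.
\item Some growth condition is necessary. Let all four spaces be $\ell^2$,
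let all exponents be $2$ and let $\breve X$ be the span of the unit vectors
$e_n$. Put $T(z)e_n:=\exp(n\sin\pi z)\,e_n$. Since $\sin\pi z$ is purely
imaginary on both boundary lines, Plancherel's theorem gives
\eqref{eq:multiplier} with $M_j=2\pi$. However, $\sin\pi\theta>0$, so
$T(\theta)$ is unbounded on $(\ell^2,\ell^2)_{\theta,2}=\ell^2$.
\end{enumerate}
\end{remark}

\section{An application}\label{section:application}
The same two tools yield the complex formulation of the real method
\cite[Theorem 1.1]{LL22}. Following that paper, we write
$f\in\ms H^1(\overline{\mathbb S};X)$ if
$f\colon\overline{\mathbb S}\to X$ is continuous, analytic on $\mathbb S$,
and the functions $f_s:=f(s+i\cdot)$, $s\in[0,1]$, form a bounded subset of
$L^1(\R;X)$.

\begin{proposition}
Consider a Banach couple $(X_0,X_1)$ and parameters $\theta,p_0,p_1,p$ as in
Theorem~\ref{theorem:stein}.
\begin{enumerate}[(i)]
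\item\label{it:c1} If $f\in\ms H^1(\overline{\mathbb S};X_0+X_1)$ and
$\widehat f_j\in L^{p_j}(\R;X_j)$ for $j=0,1$, then
\[
  \nrm{f(\theta)}_{\theta,p}\le\frac1{2\pi\theta(1-\theta)}
  \max_{j=0,1}\,\nrm{\widehat f_j}_{L^{p_j}(\R;X_j)}.
\]
\item\label{it:c2} There is an absolute constant $C$ such that every
$x\in X_0\cap X_1$ equals $f(\theta)$ for some
$f\in\ms H^1(\overline{\mathbb S};X_0+X_1)$ with
\[
  \max_{j=0,1}\,\nrm{\widehat f_j}_{L^{p_j}(\R;X_j)}\le C\nrm{x}_{\theta,p}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In \ref{it:c1} the function $f$ is integrable over the strip. Hence, along
some sequence $R\to\infty$, the integrals of $\nrm{f}_{X_0+X_1}$ over both
horizontal sides of the rectangle tend to $0$, and \eqref{eq:cauchy} holds
for $F=f$. Insert
\[
  \frac1{\theta-i\xi}=\int_0^\infty\ee^{-(\theta-i\xi)s}\dd s,\qquad
  \frac1{1-\theta+i\xi}=\int_0^\infty\ee^{-(1-\theta+i\xi)s}\dd s.
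\]
By Fubini's theorem in $X_0+X_1$, we find that $f(\theta)$ has the splitting
\begin{align*}
  g_0(t)&:=\frac1{2\pi}\int_0^\infty\ee^{-\theta s}\widehat f_0(-t-s)\dd s,\\
  g_1(t)&:=\frac1{2\pi}\int_0^\infty\ee^{-(1-\theta)s}\widehat f_1(s-t)\dd s.
\end{align*}
These integrals converge in $X_0$ and $X_1$ respectively, by H\"older's
inequality. Now apply Lemma~\ref{lemma:splitting}\ref{it:any} and Minkowski's
inequality.

For \ref{it:c2} we may assume $\nrm{x}_{\theta,p}=\frac12$. Take $u$ from
Lemma~\ref{lemma:splitting}\ref{it:smooth} with $\breve X=X_0\cap X_1$ and
$\varepsilon=1$. Fix $\psi\in C_c^\infty(\R)$ with integral $1$, and define
$f$ by \eqref{eq:laplace} with $\psi*u$ in place of $u$. Then $f(\theta)=x$.
Two integrations by parts give $f_s(\xi)=O((1+\xi^2)^{-1})$ uniformly in
$s\in[0,1]$, so $f\in\ms H^1(\overline{\mathbb S};X_0+X_1)$. By Fourier
inversion,
\[
  \nrm{\widehat f_j}_{L^{p_j}(\R;X_j)}=2\pi N_j(\psi'*u).
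\]
Since $\psi'*u=-\psi'*(x-u)$ and $N_0(x-u),N_1(u)\le\ee^3$, the claim follows
from \eqref{eq:convolution}.
\end{proof}

\end{document}
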